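\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{topic}[1]%
{\par\medskip\refstepcounter{theorem}\noindent{\bf\thetheorem.\ #1}\ \ignorespaces}%
{\par\medskip}

\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Cart}{\mathcal{O}}
\newcommand{\too}{\longrightarrow}
\newcommand{\intEq}{\underline{\mathrm{Eq}}_{/S}(X)}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\colim}{colim}

\begin{document}

\title{A short proof of the classification of univalent families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Gepner and Kock identifies the univalent families in a presentable
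locally cartesian closed $\infty$-category with its bounded local classes of
maps. We give a short proof from the definitions, based on two observations. A
map is relatively $\kappa$-compact exactly when its dependent product preserves
$\kappa$-filtered colimits, and this condition is plainly local on the base.
Univalence can be read off from the source projection of the object of
equivalences, whose fibers are spaces of pullback squares. The Rezk--Lurie
theorem on the existence of classifying maps is not assumed. It is obtained
along the way, for every regular cardinal $\kappa$ for which the
$\infty$-category is $\kappa$-accessible.
\end{abstract}

\tableofcontents

\section*{Introduction}

There are two ways of saying what a universe is in higher category theory.
Voevodsky's is internal: a family $p:X\to S$ is univalent when identifications
between points of $S$ are the same as equivalences between their fibers
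\cite{KLV}. That of Rezk and Lurie is external: one asks for a map classifying a
class which satisfies descent and is bounded in size \cite[Section~6.1.6]{HTT}.
The central theorem of Gepner and Kock \cite[Theorem~3.9]{GK} says that the two
notions agree in every presentable locally cartesian closed $\infty$-category.
That theorem is the subject of this note.

Its original proof has three ingredients. The first is the existence of the
object of equivalences, established by means of a coherent inversion map
\cite[2.8--2.10]{GK}. The second is a comparison of this object with a pullback
of the diagonal of the fibration of all families, which turns univalence into a
monomorphism condition and then into a universal property
\cite[2.12 and 3.6--3.8]{GK}. The third is Lurie's theory of classifying maps,
which is quoted. To show that the relatively $\kappa$-compact maps satisfy
descent, Lurie treats filtered colimits and pushouts in separate lemmas, and
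chooses $\kappa$ so that the $\kappa$-compact objects are closed under pullbacks
\cite[6.1.6.5--6.1.6.7]{HTT}; see also \cite[Remark~4.2.11]{MW}.

Later work has improved parts of this argument. The object of equivalences can
be built by finite limits, without presentability \cite{Vergura,AP}. Rasekh
\cite{Rasekh} takes the monomorphism condition as the definition of univalence,
which makes it immediate that univalent families form a poset. He still needs
the comparison to reach Voevodsky's definition, and he refers to \cite{GK} for
bounded local classes. The proof below dispenses with the inversion map, the
comparison, the case analysis of colimits and the special choice of cardinal.

\medskip

\noindent{\bf Main results.}
Let $\C$ be a presentable locally cartesian closed $\infty$-category. We prove
the theorem of Gepner and Kock in full, starting from Voevodsky's definition of
univalence and Lurie's definition of relative compactness.

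\medskip

\noindent{\bf Theorem.} (cf.~Theorem~\ref{thm:main})
{\em Assigning to a family the class of its pullbacks is an equivalence from the
$\infty$-category of univalent families in $\C$ and pullback squares to the
poset of bounded local classes in $\C$.}

\medskip

\noindent
The questions of size are settled by the following criterion.

\medskip

\noindent{\bf Proposition.} (cf.~Proposition~\ref{prop:criterion})
{\em If $\C$ is $\kappa$-accessible, a map $p$ is relatively $\kappa$-compact if
and only if $p_*$ preserves $\kappa$-filtered colimits.}

\medskip

\noindent
Relative compactness thus says that certain comparison maps are invertible. The
object of equivalences is also defined by the invertibility of a map. Since
invertibility can be tested locally on the base, one remark
(Lemma~\ref{lem:invertible}) supplies the sheaf condition both for the object of
equivalences and for the universal family of a bounded local class. To connect
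the two we compute the fibers of the source projection
(Proposition~\ref{prop:univalent}). This is done one base at a time, so that no
fibrations need to be compared.

Several of the tools are familiar. The criterion above is the usual test for a
left adjoint to preserve compact objects \cite[5.5.7.2]{HTT}, applied to
$p^*\dashv p_*$; our contribution is its use for descent. For ordinary
categories, Shulman \cite[Section~4]{Shulman} shows that relative compactness
can be tested on generators and that every map has a bound, and descent in
Grothendieck topoi is treated in \cite[Section~3]{GSS}.
Lemma~\ref{lem:represent} is a version of \cite[5.5.2.2]{HTT}, proved by the
standard argument for Ind-objects, and Lemma~\ref{lem:slice} appears in
\cite[Lemma~3.12]{LoMonaco}. Testing univalence on a projection is a device from
the simplicial proof in \cite{KLV}, known in type theory as the fundamental
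theorem of identity types \cite{Rijke}. The idea of matching the two sides
through terminal objects is that of \cite{GK}.

\medskip

\noindent{\bf Terminology and notation.}
We follow \cite{HTT}, and $\C$ is as above throughout. A map $f$ induces
adjoint functors $f_!\dashv f^*\dashv f_*$ between slices; in particular $f^*$
preserves colimits. For $p:X\to S$ and $f:T\to S$, the pullback of $p$ is
written $f^*p:f^*X\to T$. Diagrams are small, cardinals are infinite and
regular, and presheaves take values in possibly large spaces. Objects are
identified with the presheaves they represent. Only general facts about
presheaves and compact objects are quoted, and these are stated where needed.

\section{Sheaves and representability}

\begin{topic}{Admissible cardinals.}
For every $\kappa$, the full subcategory $\C^\kappa$ of $\kappa$-compact objects
is essentially small and closed under $\kappa$-small
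colimits.\footnote{\cite[5.4.2.13 and 5.3.4.15]{HTT}} Call $\kappa$
{\em admissible} if every object of $\C$ is a colimit of $\kappa$-compact
objects. This holds when $\C$ is $\kappa$-accessible, so admissible cardinals
exist. Any cardinal above an admissible one is admissible.
\end{topic}

\begin{topic}{Sheaves.}\label{sheaves}
A presheaf $F$ on $\C$ is a {\em sheaf} if it sends colimits to limits, as
representable presheaves do. By the Yoneda lemma, every cocone $(T_i\to F)$ on a
diagram in $\C$ then factors through the colimit $T=\colim T_i$ formed in $\C$.

Let $G$ be a subpresheaf of a sheaf $F$, so that each value of $G$ is a union of
components of the value of $F$. Then $\lim G(T_i)$ is the subspace of
$\lim F(T_i)\simeq F(T)$ consisting of the points whose restrictions all lie in
$G$. To prove that $G$ is a sheaf, it therefore suffices to check that every
such point lies in $G(T)$.
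\end{topic}

\begin{lemma}\label{lem:invertible}
Let $T=\colim T_i$. A map $Y\to Z$ over $T$ is invertible if its pullback to
every $T_i$ is invertible.
\end{lemma}

\begin{proof}
Since pullback preserves colimits, the map is the colimit of the maps
$T_i\times_TY\to T_i\times_TZ$.
\end{proof}

\begin{lemma}\label{lem:represent}
Let $\kappa$ be admissible. A sheaf $F$ whose values on $\kappa$-compact objects
are essentially small is representable.
\end{lemma}

\begin{proof}
Let $I$ be the essentially small $\infty$-category of maps $A\to F$ with
$A\in\C^\kappa$. It is $\kappa$-filtered: a $\kappa$-small diagram in $I$ is a
cocone $(A_k\to F)$, and this factors through the $\kappa$-compact object
$\colim A_k$. Put $S=\colim_IA$. The tautological cocone factors through a map
$\theta:S\to F$. For $B\in\C^\kappa$, consider
\[
\colim_I\Map(B,A)\too\Map(B,S)\stackrel{\theta}{\too}F(B).
\]
The first map is an equivalence because $B$ is $\kappa$-compact. The composite
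is an equivalence because a presheaf on $\C^\kappa$ is the colimit of the
representables over it.\footnote{\cite[5.1.5.3]{HTT}} So $\theta$ is an
equivalence on $\kappa$-compact objects. Being a map of sheaves, it is an
equivalence on their colimits, that is, on all objects.
\end{proof}

\section{Relative compactness and bounded local classes}

\begin{topic}{Local classes.}
Let $\Cart\subset\Fun(\Delta^1,\C)$ be the $\infty$-category of maps in $\C$ and
pullback squares between them. A class of maps $\F$ stable under pullback spans
a full subcategory $\Cart^{(\F)}$, and the codomain functor
$\Cart^{(\F)}\to\C$ is a right fibration. The corresponding presheaf, also
written $\F$, sends $T$ to the space of members of $\F$ with codomain $T$. The
class is {\em local} if this presheaf is a sheaf. A {\em universal family} for
$\F$ is a terminal object of $\Cart^{(\F)}$; one exists if and only if the
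presheaf is representable.\footnote{\cite[4.4.4.5]{HTT}}

A map $X\to S$ is {\em relatively $\kappa$-compact} if $A\times_SX$ is
$\kappa$-compact for every $A\to S$ with $A\in\C^\kappa$. This property is
stable under pullback. Write $\F_\kappa$ for the class of relatively
$\kappa$-compact members of $\F$. A {\em bounded local class} is a class of the
form $\F_\kappa$, with $\F$ local and $\kappa$ admissible. We shall prove that
such a class is itself local, and that demanding larger cardinals does not
change the notion (see~\ref{threshold}).
\end{topic}

\begin{lemma}\label{lem:slice}
An object $Y\to B$ of $\C_{/B}$ is $\kappa$-compact if and only if $Y$ is
$\kappa$-compact in $\C$.
\end{lemma}

\begin{proof}
Colimits in $\C_{/B}$ are computed in $\C$. The space $\Map_{/B}(Y,Z)$ is a
fiber of $\Map(Y,Z)\to\Map(Y,B)$, and colimits of spaces are stable under
pullback; this gives ``if''. For ``only if'', note that
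$\Map(Y,Z)\simeq\Map_{/B}(Y,B\times Z)$ and that $B\times-:\C\to\C_{/B}$
preserves colimits.
\end{proof}

\begin{proposition}\label{prop:criterion}
Let $\lambda\leq\kappa$ be admissible cardinals. For a map $p:X\to S$, the
following are equivalent.
\begin{enumerate}
\item $p$ is relatively $\kappa$-compact.
\item $A\times_SX$ is $\kappa$-compact for every $A\to S$ with $A\in\C^\lambda$.
\item $p_*:\C_{/X}\to\C_{/S}$ preserves $\kappa$-filtered colimits.
\end{enumerate}
\end{proposition}

\begin{proof}
For a $\kappa$-filtered diagram $(Y_j)$ in $\C_{/X}$, let
$c:\colim p_*Y_j\to p_*\colim Y_j$ be the comparison map. Given $A\to S$ with
$A\in\C^\kappa$, Lemma~\ref{lem:slice} and adjunction identify $\Map_{/S}(A,c)$
with
\[
\colim\Map_{/X}(A\times_SX,Y_j)\too\Map_{/X}(A\times_SX,\colim Y_j).
\]
By Lemma~\ref{lem:slice} again, $A\times_SX$ is thus $\kappa$-compact if and
only if $\Map_{/S}(A,c)$ is invertible for every such diagram. This proves
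(3)$\Rightarrow$(1). It also proves (2)$\Rightarrow$(3), since the objects
$A\to S$ with $A\in\C^\lambda$ generate $\C_{/S}$ under colimits. The
implication (1)$\Rightarrow$(2) is trivial.
\end{proof}

\begin{corollary}\label{cor:size}
Let $p:X\to S$ be any map.
\begin{enumerate}
\item[(a)] The map $p$ is relatively $\kappa$-compact for all sufficiently large
$\kappa$.
\item[(b)] Let $\kappa$ be admissible and $S=\colim S_i$. If every pullback
$p_i:X_i\to S_i$ of $p$ is relatively $\kappa$-compact, then so is $p$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Fix an admissible $\lambda$. Up to equivalence, condition (2) involves only
a small set of objects $A\times_SX$. Each is a colimit of $\lambda$-compact
objects, so all are $\kappa$-compact once $\kappa\geq\lambda$ exceeds the sizes
of these diagrams.

(b) Write $s_i:S_i\to S$ and $x_i:X_i\to X$ for the structure maps. Pasting of
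pullbacks gives $p^*(s_i)_!\simeq(x_i)_!\,p_i^*$, and passing to right adjoints
gives
\[
s_i^*\,p_*\simeq(p_i)_*\,x_i^* .
\]
The right-hand side preserves $\kappa$-filtered colimits, by condition (3) for
$p_i$. As $s_i^*$ preserves colimits, it follows that $s_i^*c$ is invertible for
each comparison map $c$ as above. By Lemma~\ref{lem:invertible}, $c$ is
invertible, so $p$ satisfies (3).
\end{proof}

\begin{proposition}\label{prop:bounded}
A class $\G$ stable under pullback is a bounded local class if and only if it
has a universal family. In that case $\G$ is local, and $\G=\G_\kappa$ for all
sufficiently large $\kappa$.
\end{proposition}

\begin{proof}
Suppose that $\G=\F_\kappa$, with $\F$ local and $\kappa$ admissible. By
Corollary~\ref{cor:size}(b) and~\ref{sheaves}, the subpresheaf $\G\subset\F$ is
a sheaf. A member of $\G$ with $\kappa$-compact codomain has $\kappa$-compact
domain, so $\G(A)$ is essentially small for $A\in\C^\kappa$. By
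Lemma~\ref{lem:represent}, $\G$ is representable.

Conversely, suppose that $\G$ has a universal family $p$. Then its presheaf is
representable, hence a sheaf, so $\G$ is local. Every member of $\G$ is a
pullback of $p$, so Corollary~\ref{cor:size}(a) gives $\G=\G_\kappa$ for all
sufficiently large $\kappa$.
\end{proof}

\begin{topic}{The choice of cardinal.}\label{threshold}
In \cite[3.3]{GK} the cardinal in the definition of a bounded local class is
required to be sufficiently large, in the sense of \cite[6.1.6.7]{HTT}. Such
cardinals are admissible. Conversely, by the last assertion of
Proposition~\ref{prop:bounded}, a bounded local class in our sense has the form
$\F_\kappa$ with $\F$ local and $\kappa$ as large as desired. The two
definitions therefore describe the same classes.
\end{topic}

\section{Univalent families}

\begin{topic}{The object of equivalences.}
Fix $p:X\to S$. Let $(\pi_1,\pi_2):M\to S\times S$ be the internal mapping
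object from $X\times S$ to $S\times X$ in $\C_{/S\times S}$. It carries a map
$u:\pi_1^*X\to\pi_2^*X$ over $M$ with the following universal property: for
$f,g:T\to S$, the assignment $t\mapsto t^*u$ is an equivalence from the space of
lifts $t:T\to M$ of $(f,g)$ to $\Map_{/T}(f^*X,g^*X)$.

The maps $t:T\to M$ for which $t^*u$ is invertible form a subpresheaf of $M$. It
is a sheaf by Lemma~\ref{lem:invertible} and~\ref{sheaves}, and its values are
small. By Lemma~\ref{lem:represent} it is represented by a subobject
$\intEq\subset M$, the {\em object of equivalences} of \cite[3.1]{GK}. The
identity of $X$ determines a lift
\[
\phi:S\too\intEq
\]
of the diagonal of $S$. The family $p$ is {\em univalent} if $\phi$ is an
equivalence. We write $\F_p$ for the class of all pullbacks of $p$.
\end{topic}

\begin{proposition}\label{prop:univalent}
A map $p$ is univalent if and only if it is a universal family for $\F_p$.
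\end{proposition}

\begin{proof}
Regard $M$ and $\intEq$ as objects over $S$ by means of $\pi_1$. The composite
of $u$ with $\pi_2^*X\to X$ defines a commutative square
$\varepsilon:\pi_1^*p\to p$ with base $\pi_2$. Fix $f:T\to S$. A map $t:T\to M$
over $S$ induces a square $f^*p\to\pi_1^*p$, and composing with $\varepsilon$
gives a map
\[
\Map_{/S}(T,M)\too\Map_{\Fun(\Delta^1,\C)}(f^*p,p).
\]
This map lies over $\Map(T,S)$, where we send $t$ to $\pi_2t$ and a square to
its base. Over a point $g$, the left fiber is the space of lifts of $(f,g)$, the
right fiber is $\Map_{/T}(f^*X,g^*X)$, and the map between them is
$t\mapsto t^*u$. It is therefore an equivalence. The square associated with $t$
is a pullback exactly when $t^*u$ is invertible, so we obtain
\[
\Map_{/S}\bigl(T,\intEq\bigr)\simeq\Map_{\Cart}(f^*p,p).
\]
Now $\phi$ is a section of $\pi_1:\intEq\to S$. Hence $p$ is univalent if and
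only if this projection is an equivalence, which means that the left-hand side
is contractible for every $f$. The right-hand side is contractible for every $f$
if and only if $p$ is terminal in $\Cart^{(\F_p)}$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\C$ be a presentable locally cartesian closed $\infty$-category. Then
$p\mapsto\F_p$ is an equivalence from the full subcategory of $\Cart$ spanned by
the univalent families to the (possibly large) poset of bounded local classes,
ordered by inclusion. In particular, univalent families up to equivalence form a
poset isomorphic to the latter.
\end{theorem}

\begin{proof}
If $p$ is univalent, it is universal for $\F_p$ by
Proposition~\ref{prop:univalent}, so $\F_p$ is a bounded local class by
Proposition~\ref{prop:bounded}. For any map $q$, the space $\Map_{\Cart}(q,p)$
is then contractible if $q\in\F_p$, that is, if $\F_q\subset\F_p$, and is empty
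otherwise. Thus $p\mapsto\F_p$ is a fully faithful functor.

Let $\G$ be a bounded local class. By Proposition~\ref{prop:bounded} it has a
universal family $p$. Every member of $\G$ is a pullback of $p$, and $\G$ is
stable under pullback, so $\G=\F_p$. By Proposition~\ref{prop:univalent}, $p$ is
univalent.
\end{proof}

\begin{corollary}
If $\F$ is a local class and $\C$ is $\kappa$-accessible, then $\F_\kappa$ is
classified by a univalent family, unique up to a contractible space of choices.
\qed
\end{corollary}

In an $\infty$-topos the class of all maps is
local,\footnote{\cite[Theorems 6.1.0.6 and 6.1.3.9]{HTT}} and the corollary
yields the Rezk--Lurie object classifiers. The $\kappa$-compact objects need not
be closed under pullbacks.

\end{document}
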